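\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Time Lower Bounds for Simulated Annealing\\ with an Arbitrary Energy Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A user of simulated annealing chooses a state space, a set of moves, an energy function and a cooling schedule. Known lower bounds from a natural starting state fix most of these choices, which leaves open whether a better design would succeed.

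We prove a lower bound for the clique problem, equivalently the independent set problem, that holds for a broad class of designs at once. A state may hold $n^c$ vertices together with auxiliary data. The energy may be any polynomially bounded function of the state and of the subgraph it induces, as long as a single edge changes the logarithm of a Gibbs weight by at most $\beta$. For every $\eps>0$ there is $c>0$ such that, under any cooling schedule with $1\le\beta\le c\log n$, no such algorithm finds a clique of size $(1+\eps)\log_2n$ in $G(n,\frac12)$ within $n^{c\log n/\beta}$ steps. The same algorithms fail to find a planted clique of size $n^\alpha$, for every $\alpha<1$. In particular, the time lower bounds are superpolynomial whenever $\beta=o(\log n)$. The clique size $\log_2 n$ is sharp, and for planted cliques so is the order of the bound on $\beta$. The proof uses no information about mixing or about the shape of the energy landscape.
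\end{abstract}

\section{Introduction}

Simulated Annealing (SA)~\cite{KGV} optimizes an energy function by a local random walk that accepts worsening moves less and less often. When the temperature is held fixed, the walk is called the Metropolis process. Both are simple to implement and hard to analyze. Slow mixing shows that some starting state is bad, but it says little about the state from which the algorithm is actually started, and it does not directly apply when the temperature changes.

Chen, Mikulincer, Reichman and Wein~\cite{CMRW} overcame these difficulties for the independent set problem by constructing graphs on which the process started from the empty set fails for exponential time. They present worst-case instances as a first step toward general lower bounds on random instances, such as the planted clique model. The oldest benchmark of this kind is Karp's problem~\cite{Karp}. The largest clique in $G(n,\frac12)$ has size about $2\log_2n$, and the greedy algorithm finds one of size about $\log_2n$~\cite{GM}. No polynomial-time algorithm is known to reach $(1+\eps)\log_2n$; see~\cite{LPPV} for a recent account.

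The lower bounds in~\cite{CMRW}, like those of Jerrum~\cite{Jerrum} and of Chen, Mossel and Zadik~\cite{CMZ}, concern chains that move between feasible solutions and judge them by their size. A practitioner whose chain fails will change it, by replacing constraints with penalties, reshaping the objective, or coupling several replicas. Such changes can matter: Gheissari, Jagannath and Xu~\cite{GJX} find planted cliques with a penalized energy in a regime where the chain on cliques fails. To show that \emph{annealing} fails, one needs a lower bound that survives a redesign. This paper gives such a bound.

\subsection{Our results}

We study algorithms that we call \emph{annealers}; the formal definition is in Section~\ref{sec:def}. A state $x$ of an annealer \emph{holds} a set $S(x)$ of vertices and may carry other data. A move brings in at most one new vertex. The energy $H_G(x)$ is an arbitrary function of $x$ and of the subgraph of $G$ induced by $S(x)$, normalized so that one edge changes it by at most $1$. The inverse temperature is any non-decreasing sequence bounded by $\beta$, and the initial state is independent of $G$. The annealer has \emph{size} $s$ if $|S(x)|$, $|H_G(x)|$ and the logarithm of the number of states are all at most $s$. We write $X_t$ for the state after $t$ steps. Logarithms are natural unless a base is shown.

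\paragraph{Results for random graphs.}
Our main theorem says that no annealer solves Karp's problem.

\begin{theorem}\label{thm:karp}
For every $\eps\in(0,1)$ there is $c>0$ such that the following holds for all large $n$. Let $1\le\beta\le c\log n$ and $T\le n^{c\log n/\beta}$. For $G\sim G(n,\frac12)$ and every annealer of size $n^c$ with inverse temperatures at most $\beta$,
\[
\PP\big(S(X_t)\text{ contains a clique of size at least }(1+\eps)\log_2n\text{ for some }t\le T\big)\le n^{-c\log n}.
\]
\end{theorem}

For bounded $\beta$ the time bound is $n^{\Omega(\log n)}$, which is the right order because exhaustive search takes time $n^{O(\log n)}$. It is superpolynomial whenever $\beta=o(\log n)$. The success probability is so small that polynomially many restarts do not help. The energy need not be efficiently computable or symmetric in the vertices, and the state only has to contain the clique. By complementation, the theorem holds for independent sets as well.

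\paragraph{Results for planted cliques.}
The second theorem needs no randomness in the graph outside the planted set.

\begin{theorem}\label{thm:planted}
For every $\alpha\in(0,1)$ there is $c>0$ such that the following holds for all large $n$. Let $1\le\beta\le c\log n$ and $T\le n^{c\log n/\beta}$. Let $G$ be obtained from an arbitrary graph on $[n]$ by planting a clique on a uniformly random set $\cC$ of $k\le n^\alpha$ vertices. For every annealer of size $n^c$ with inverse temperatures at most $\beta$,
\[
\PP\Big(|S(X_t)\cap\cC|\ge\frac{\log n}{\beta}\text{ for some }t\le T\Big)\le n^{-c\log n/\beta}.
\]
\end{theorem}

For $\alpha>1/2$ the planted clique in $G(n,\frac12)$ can be read off from the degrees~\cite{Kucera}. Thus, on small subgraphs and with $\beta=o(\log n)$, no choice of energy makes annealing competitive with counting degrees.

\paragraph{Sharpness.}
The clique size in Theorem~\ref{thm:karp} and the range of $\beta$ in Theorem~\ref{thm:planted} cannot be improved, the latter up to a constant factor.

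\begin{theorem}\label{thm:sharp}
The following hold with probability $1-o(1)$.
\begin{itemize}
\item For every $\eps\in(0,1)$, an annealer of size $O(\log^2n)$ with $\beta=6\log\log n$ finds a clique of size $(1-\eps)\log_2n$ in $G(n,\frac12)$ within $n$ steps.
\item If a clique of size $k\ge C\sqrt{n\log n}$ is planted in $G(n,\frac12)$, for a large constant $C$, then an annealer of size $O(\log^3n)$ with $\beta=5\log n$ holds at least $\log^2n$ planted vertices within $n^4\log n$ steps.
\end{itemize}
\end{theorem}

Our lower bounds do not cover hard constraints, which correspond to $\beta=\infty$. They therefore do not imply the results of~\cite{CMRW,CMZ}. The second item shows that this is unavoidable for a theorem about planted cliques that allows all energies. We also do not treat adaptive schedules or sparse random graphs.

\subsection{Proof approach}

A natural way to prove failure is to couple the annealer with a copy that runs on the graph without the clique. This coupling breaks as soon as the state contains two clique vertices, which happens after polynomially many steps.

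The key point is that a reversible chain cannot make use of most of what it sees. Since the temperature only decreases, the total entropy production of an annealer of size $s$ is $O(\beta s)$, however long it runs. We show that a change in the energy affects the outcome only through a measure on pairs of neighboring states. This measure is determined by the unperturbed chain, and its total mass is polynomial in $\beta s$ and $\log T$ (Proposition~\ref{prop:compare}). One may think of it as a short list of places where the chain is paying attention.

Iterating this comparison bounds the annealer by a weighted exploration that makes few \emph{probes} of the graph and a few blind \emph{guesses}, each guess costing a factor of $O(T)$ (Proposition~\ref{prop:explore}). Probes are unlikely to meet a small random set, and Theorem~\ref{thm:planted} follows.

Theorem~\ref{thm:karp} needs one more idea. A vertex joined to $j$ planted vertices can have its Gibbs weight changed by $e^{\beta j}$, which is too much when $j$ is of order $\log n$. We split the discovery of a clique $\cC$ into rounds. Each round ends when the state holds $\ell\approx\delta\log n/\beta$ vertices of $\cC$ that were not collected in earlier rounds, and we stop once a set $F$ of about $(1-\eps/2)\log_2n$ vertices has been collected. The edges of $\cC$ that meet $F$ need not be treated as a perturbation at all, because $F$ has many common neighbors anyway. Of the remaining vertices of $\cC$, the state holds fewer than $\ell$ at a time, so the edges among them are a mild perturbation. We conclude that the annealer is hardly more likely to collect $F$ because $F$ extends to $\cC$. Almost no clique of this size extends that far, and the theorem follows.

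\section{Further related work}

Jerrum~\cite{Jerrum} proved that the Metropolis process on cliques has a starting state from which it needs quasi-polynomial time, and asked about the empty start and about SA. The closest result to Theorems~\ref{thm:karp} and~\ref{thm:planted} is that of Chen, Mossel and Zadik~\cite{CMZ}. They treat the empty start and planted cliques of size $n^\alpha$, for chains on cliques whose energy is a Lipschitz function of the size, at inverse temperature $o(\log n)$. For the standard energy they also treat inverse temperature $\omega(\log n)$. Their proof compares the chain with a birth and death process, using the regularity of the space of cliques.

Gamarnik and Zadik~\cite{GZ} studied chains on dense subgraphs from worst-case starts. For a penalized energy, Gheissari, Jagannath and Xu~\cite{GJX} proved that gradient descent fails from the empty set, by coupling it with an unplanted copy. Their positive result starts from the full vertex set, so its states are much larger than ours. To our knowledge, no earlier lower bound from an input-independent start allows an arbitrary energy function. The difficulty of such starts is also discussed, for tensor PCA, in~\cite{BGJ,DS}.

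The greedy threshold is known to be a barrier for local algorithms and low-degree polynomials on sparse random graphs~\cite{GS,RV,Wein}, and for online algorithms on dense ones~\cite{GKW}. Algorithms with few edge queries are studied in~\cite{FGNRT}. An annealer that runs for superpolynomial time sees every edge many times, and is not known to belong to any of these classes. We borrow from~\cite{GKW} the idea of stopping just short of the greedy size, and we use the planting argument familiar from~\cite{ACO}. The view of Markov chains as algorithms with limited access to their input appears in the statistical query framework~\cite{FGRVX}.

That entropy production limits the response of a Markov process is a theme of stochastic thermodynamics. Section~\ref{sec:sens} builds on the ideas behind the thermodynamic uncertainty relation~\cite{BS,LGU} and behind linear response bounds for changes of transition rates~\cite{DSa,PAE,KCPL}. We need versions for rare events and for large perturbations supported on few states, and we prove them from scratch. Bounded entropy production was used to prove \emph{positive} results for slowly mixing chains in~\cite{LMRRW}. The second example in Theorem~\ref{thm:sharp} is a reversible computer in the sense of Bennett~\cite{Bennett}.

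\section{Annealers}\label{sec:def}

\begin{definition}
An \emph{annealer of size $s\ge1$} on the vertex set $[n]$ consists of the following.
\begin{itemize}
\item A finite set $\Omega$ with $\log|\Omega|\le s$, and for each $x\in\Omega$ a set $S(x)\subseteq[n]$ with $|S(x)|\le s$.
\item A symmetric stochastic matrix $q$ on $\Omega$ with $|S(y)\setminus S(x)|\le1$ whenever $q(x,y)>0$.
\item For each graph $G$ on $[n]$, an energy $H_G:\Omega\to[-s,s]$. Adding or deleting an edge changes $H_G(x)$ by at most $1$ if both endpoints lie in $S(x)$, and leaves it unchanged otherwise.
\item An initial distribution $\nu_0$ and a schedule $0\le\beta_1\le\dots\le\beta_T\le\beta$.
\end{itemize}
Only the energy depends on $G$. At step $t$ the annealer moves from $x$ to $y\ne x$ with probability
\[
P_t(x,y)=\tfrac12\,q(x,y)\min\big\{1,e^{-\beta_t(H_G(y)-H_G(x))}\big\},
\]
and otherwise stays at $x$.
\end{definition}

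The factor $\frac12$ is the usual laziness convention. Examples include the following, on vertex sets of size up to a small power of $n$.
\begin{itemize}
\item The penalty energy $\#\{\text{non-adjacent pairs in }S\}-\mu|S|$, and the energy of~\cite{GJX} after rescaling.
\item Chains on sets of fixed size that reward the number of induced edges.
\item Simulated tempering for these energies, with the temperature stored in the state.
\item Parallel tempering, with a tuple of sets as the state and with $\beta$ equal to the sum of the inverse temperatures of the replicas.
\end{itemize}

It is convenient to work with more general chains. A \emph{protocol} is a sequence $(w_t,c_t)_{t=1}^T$, where $w_t:\Omega\to(0,\infty)$ and $c_t$ is a symmetric non-negative function on pairs of distinct states with $\sum_yc_t(x,y)\le w_t(x)/2$. It defines kernels $P_t(x,y)=c_t(x,y)/w_t(x)$ for $y\neq x$. These are reversible with respect to $w_t$ and satisfy $P_t(x,x)\ge\frac12$. A protocol has \emph{$K$ stages} if $\{1,\dots,T\}$ splits into at most $K$ intervals on each of which $(w_t,c_t)$ is constant. It has \emph{budget} $D\ge1$ if
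\[
\log|\Omega|+2\max_t\|\log w_t\|_\infty+\sum_{t<T}\|\log(w_{t+1}/w_t)\|_\infty\le D .
\]
Restricting to an interval of times preserves both properties.

An annealer on a fixed graph is the protocol with $w_t=e^{-\beta_tH_G}$ and $c_t(x,y)=\frac12q(x,y)\min\{w_t(x),w_t(y)\}$. It has budget $s+3\beta s$. If $\beta_tH_G$ is changed by at most $a$ at both $x$ and $y$, then $\log c_t(x,y)$ changes by at most $a$.

\section{Sensitivity of Reversible Chains}\label{sec:sens}

We write $\ip{\sigma,g}=\sum_x\sigma(x)g(x)$ and $\nabla g=g(y)-g(x)$, and use the conventions $0/0=0$ and $0\log0=0$. The letter $C$ denotes absolute constants. For one step $(w,c)$ of a protocol, with kernel $P$, and for $f,g\ge0$, let
\[
\cE(f,g)=\frac12\sum_{x,y}c(x,y)\nabla f\,\nabla g,\qquad
|\cE|(f,g)=\frac12\sum_{x,y}c(x,y)|\nabla f||\nabla g|,
\]
\[
\Gamma g(x)=\sum_yP(x,y)\frac{(\nabla g)^2}{g(x)+g(y)},\qquad
\Ent g=P(g\log g)-Pg\log Pg .
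\]
A subscript $t$ indicates the step. By reversibility, $\ip{wf,(P-I)g}=-\cE(f,g)$.

\subsection{Two entropy estimates}

\begin{lemma}\label{lem:point}
For $g\ge0$ and $\eta\in(0,\frac12]$ we have, pointwise,
\[
\Gamma g\le4\Ent g\qquad\text{and}\qquad \big(P(g^{1-\eta})\big)^{1/(1-\eta)}\le Pg-\frac\eta4\,\Gamma g .
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $\bar g=Pg(x)$, which we may assume is positive. Let $V=\sum_yP(x,y)(\sqrt{g(y)}-\sqrt{\bar g})^2$. We have
\[
\frac{(\nabla g)^2}{g(x)+g(y)}\le2(\nabla\sqrt g)^2\le4\big(\sqrt{g(y)}-\sqrt{\bar g}\big)^2+4\big(\sqrt{g(x)}-\sqrt{\bar g}\big)^2 .
\]
Summing over $y\ne x$ against $P(x,y)$ and using $1-P(x,x)\le P(x,x)$ gives $\Gamma g(x)\le4V$.

The inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives $\Ent g(x)\ge V$, which proves the first claim. For the second, the weighted AM--GM inequality gives
\[
u^{1-\eta}\le(1-2\eta)u+2\eta\sqrt u=(1-\eta)u+\eta-\eta(\sqrt u-1)^2 .
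\]
Taking $u=g(y)/\bar g$ and averaging, $P(g^{1-\eta})(x)\le\bar g^{1-\eta}(1-\eta V/\bar g)$. The last factor lies in $[0,1]$, so raising to the power $1/(1-\eta)$ gives at most $\bar g-\eta V$.
\end{proof}

The next lemma bounds the total entropy production, weighted by the chance of a final event. The bound does not depend on $T$.

\begin{lemma}\label{lem:total}
Consider a protocol with budget $D$, a measure $\sigma_0$ of mass at most $1$, and a set $A\subseteq\Omega$. Let $\sigma_t=\sigma_{t-1}P_t$, $h_T=\one_A$, $h_{t-1}=P_th_t$ and $p=\sigma_T(A)$. Put
\[
f_t=\sigma_{t-1}/w_t,\qquad a_t=\ip{\sigma_{t-1},\Ent_th_t},\qquad b_t=\ip{w_th_t,\Ent_tf_t}.
\]
Then
\[
|\ip{\sigma_{t-1},(P_t-I)h_t}|\le|\cE|_t(f_t,h_t)\le4\sqrt{a_tb_t},
\]
\[
\sum_ta_t\le p\log\frac1p,\qquad\sum_tb_t\le p\Big(D+\log\frac1p\Big).
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and symmetry, $|\cE|(f,h)^2\le\ip{wf,\Gamma h}\ip{wh,\Gamma f}$. Together with Lemma~\ref{lem:point} this gives the first line.

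Note that $\ip{\sigma_t,h_t}=p$ for all $t$. We have $a_t=\ip{\sigma_t,h_t\log h_t}-\ip{\sigma_{t-1},h_{t-1}\log h_{t-1}}$. Hence $\sum_ta_t=-\ip{\sigma_0,h_0\log h_0}$, which is at most $p\log(1/p)$ by Jensen's inequality.

By reversibility, $P_tf_t=\sigma_t/w_t$ and
\[
b_t=\ip{h_{t-1}\sigma_{t-1},\log(\sigma_{t-1}/w_t)}-\ip{h_t\sigma_t,\log(\sigma_t/w_t)} .
\]
In the sum over $t$, the terms involving the weights contribute at most $p(D-\log|\Omega|)$. The others telescope to $\ip{h_0\sigma_0,\log\sigma_0}-\sum_{x\in A}\sigma_T(x)\log\sigma_T(x)$, which is at most $p\log(|\Omega|/p)$.
\end{proof}

\subsection{Rounding the cooling schedule}

We first reduce a general schedule to one with few temperatures. For a given $D$, let $\Lambda(p)=\sqrt{\min\{\log(1/p),D\}}$, a continuous function on $[0,1]$.

\begin{proposition}\label{prop:stable}
Let $(w_t,c_t)$ and $(w_t',c_t')$ be protocols with budget $D$ and the same $K$ stages. Suppose that $e^{-\xi}w_t\le w_t'\le e^\xi w_t$ and $e^{-\xi}c_t\le c_t'\le e^\xi c_t$ for all $t$. Let $p$ and $p'$ be the probabilities that the two chains, started from the same distribution, are in a set $A$ at time $T$. Then
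\[
|\Lambda(p)-\Lambda(p')|\le9\,\xi\sqrt{KD}\,(1+\log T).
\]
\end{proposition}

\begin{proof}
For $z\in[0,1]$, take the weights $w_t^{1-z}(w_t')^z$ and $c_t^{1-z}(c_t')^z$. They form a protocol by H\"older's inequality, with budget $D$ by convexity and with the same stages. Let $p(z)$ be the corresponding probability. The set of possible trajectories does not depend on $z$, so we may assume $0<p(z)<1$ throughout.

Fix $z$ and drop it from the notation. Use the notation of Lemma~\ref{lem:total}, with $\sigma_t=\nu_t$ the law of the chain. Let $u=\log(1/p)$ and $k_t=(P_t-I)h_t$. Write $\dot c_t$ and $\dot w_t$ for the derivatives of $\log c_t$ and $\log w_t$ in $z$, which are at most $\xi$ in absolute value. Then
\[
\frac{dp}{dz}=\sum_t\Big\langle\nu_{t-1},\frac{dP_t}{dz}h_t\Big\rangle
=-\sum_t\Big(\frac12\sum_{x,y}c_t\,\dot c_t\,\nabla f_t\nabla h_t+\ip{\dot w_t\,\nu_{t-1},k_t}\Big),
\]
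so
\begin{equation}\label{eq:deriv}
\Big|\frac{dp}{dz}\Big|\le\xi\sum_t|\cE|_t(f_t,h_t)+\xi\sum_t\ip{\nu_{t-1},|k_t|}.
\end{equation}
By Lemma~\ref{lem:total} and Cauchy--Schwarz, the first sum is at most $4p\sqrt{u(D+u)}$.

For the second sum, let $t$ belong to a stage $J$ with last element $t_1$, and let $a_J=\sum_{i\in J}a_i$. Let $\sigma_{t-1}$ be the restriction of $\nu_{t-1}$ to one of the sets $\{k_t\ge0\}$ and $\{k_t<0\}$, and evolve it by the chain. The kernel is constant on $J$, so $\ip{\sigma_{i-1},k_i}$ has the same value for all $i\in[t,t_1]$.

Apply Lemma~\ref{lem:total} to $\sigma$ from time $t-1$ on. Since $\sigma_i\le\nu_i$, its $a$-terms on $J$ sum to at most $a_J$. Since $x(D+\log(1/x))$ increases on $(0,1]$, its $b$-terms sum to at most $p(D+u)$. Adding the bounds for the two restrictions,
\[
\ip{\nu_{t-1},|k_t|}\le\frac{8\sqrt{a_J\,p(D+u)}}{t_1-t+1}.
\]
As $\sum_J\sqrt{a_J}\le\sqrt{Kpu}$, the second sum in~\eqref{eq:deriv} is at most $8(1+\log T)\,p\sqrt{Ku(D+u)}$. Therefore $|d\sqrt u/dz|\le6\xi(1+\log T)\sqrt{K(D+u)}$. Where $u\le D$, this is at most the claimed bound. Integrating over $z$ completes the proof.
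\end{proof}

From now on, for an annealer of size $s$ we set $D=s+3\beta s+2\log(2T)$.

\begin{corollary}\label{cor:round}
Every schedule can be replaced by a non-decreasing schedule in $[0,\beta]$ with at most $K=CD^3\log^2(2T)$ values so that the following holds for every graph and every $A\subseteq\Omega$. If $p$ and $\bar p$ are the probabilities of visiting $A$ by time $T$ under the original and the new schedule, then
\[
p\le e^9\big(\sqrt{\bar p}+e^{-D/2}\big).
\]
\end{corollary}

\begin{proof}
Multiply every $w_t$ by $2T$ on $A$ and leave $c_t$ unchanged. The resulting protocol has budget $D$. It agrees with the annealer until the first visit to $A$, and then stays put until time $T$ with probability at least $3/4$. So the probability $\tilde p$ that it ends in $A$ satisfies $\frac34p\le\tilde p\le p$, and $|\Lambda(p)-\Lambda(\tilde p)|\le1$. The same holds for any other schedule.

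Let $\beta_t^{(j)}=2^{-j}\beta\lfloor2^j\beta_t/\beta\rfloor$, and let $\tilde p_j$ be the corresponding value of $\tilde p$. The schedules $j$ and $j+1$ have a common partition into at most $2^{j+2}$ stages. Proposition~\ref{prop:stable} applies to them with $\xi=2^{-j}D$ and gives
\[
|\Lambda(\tilde p_j)-\Lambda(\tilde p_{j+1})|\le18\cdot2^{-j/2}D^{3/2}(1+\log T).
\]
Since $\tilde p_j\to\tilde p$, we have $|\Lambda(\tilde p)-\Lambda(\tilde p_j)|\le1$ for some $j$ that depends only on $D$ and $T$ and satisfies $2^j+1\le K$. For this schedule $\Lambda(p)\ge\Lambda(\bar p)-3$, which implies $\Lambda(p)^2\ge\Lambda(\bar p)^2/2-9$. Finally, $p\le e^{-\Lambda(p)^2}$.
\end{proof}

\subsection{Comparison with an unperturbed chain}

We now allow large perturbations. Say that a protocol $(w_t',c_t')$ has \emph{distortion} $\Delta:\Omega^2\to[0,\infty)$ relative to $(w_t,c_t)$ if, for all $t$, the weights $w_t'(x)$ and $w_t(x)$ are within a factor $1+\Delta(x,x)$ of each other, and $c_t'(x,y)$ and $c_t(x,y)$ are within a factor $1+\Delta(x,y)$. Primes will refer to the second protocol. It is essential that the measure $\mu$ below is chosen before the perturbation and the target set.

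\begin{proposition}\label{prop:compare}
Fix $\eta\in(0,\frac12]$ and a protocol with budget $D$ and $K$ stages, and let $\nu_t$ be the law of its chain from some initial distribution $\nu_0$. There is a measure $\mu$ on triples $(t,x,y)$, with $0\le t\le T$ and either $x=y$ or $c_t(x,y)>0$, that has total mass at most
\[
M:=CKD\log(2T)/\eta
\]
and the following property. Take any protocol with the same stages and distortion $\Delta$, and any $A\subseteq\Omega$. Let $h_t:\Omega\to[0,1]$ satisfy $h_T=0$ and $h_{t-1}\le P_t'h_t$ outside $A$. Then $g_t=h_t^{1/(1-\eta)}$ satisfies
\[
\ip{\nu_0,g_0}\le\sum_{t=0}^T\sum_{x\in A}\nu_t(x)\big(1+\Delta(x,x)\big)g_t(x)+\int\Delta(x,y)\,g_t(x)\,d\mu(t,x,y).
\]
\end{proposition}

\begin{proof}
Let $f_t=\nu_{t-1}/w_t$ and $\rho_t=w_t'/w_t$, and put $\rho_0=\rho_{T+1}=1$. By Lemma~\ref{lem:point}, on all of $\Omega$,
\begin{equation}\label{eq:sub}
g_{t-1}\le P_t'g_t-\frac\eta4\Gamma_t'g_t+\one_Ag_{t-1}.
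\end{equation}
We integrate this against $\rho_t\nu_{t-1}=w_t'f_t$. We have $\ip{w_t'f_t,(P_t'-I)g_t}=-\cE_t'(f_t,g_t)$ and $\ip{\nu_t-\nu_{t-1},g_t}=-\cE_t(f_t,g_t)$. Hence
\[
\ip{\rho_t\nu_{t-1},P_t'g_t}=\ip{\rho_t\nu_t,g_t}+\ip{(1-\rho_t)(\nu_t-\nu_{t-1}),g_t}+(\cE_t-\cE_t')(f_t,g_t).
\]
Define
\[
d_t(x,y)=c_t(x,y)\frac{(\nabla f_t)^2}{f_t(x)+f_t(y)} .
\]
Apply $\frac12ab\le\frac\eta8a^2+\frac1{2\eta}b^2$ to each pair $x,y$, with
\[
a^2=c_t'\,\big(f_t(x)+f_t(y)\big)\frac{(\nabla g_t)^2}{g_t(x)+g_t(y)},\qquad
b^2=\frac{(c_t-c_t')^2}{c_tc_t'}\,d_t(x,y)\big(g_t(x)+g_t(y)\big).
\]
Using symmetry and $(c_t-c_t')^2/(c_tc_t')\le\Delta$, we get
\[
(\cE_t-\cE_t')(f_t,g_t)\le\frac\eta4\ip{w_t'f_t,\Gamma_t'g_t}+\frac1\eta\sum_{x,y}\Delta(x,y)d_t(x,y)g_t(x).
\]
The first term on the right cancels the negative term of~\eqref{eq:sub}. Summing over $t$,
\begin{align*}
\ip{\nu_0,g_0}\le{}&\sum_{t=0}^T\ip{\rho_{t+1}\nu_t,\one_Ag_t}+\sum_{t=0}^T\ip{(\rho_t-\rho_{t+1})\nu_t,g_t}\\
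&+\sum_{t=1}^T\ip{(1-\rho_t)(\nu_t-\nu_{t-1}),g_t}+\frac1\eta\sum_{t=1}^T\sum_{x,y}\Delta(x,y)d_t(x,y)g_t(x).
\end{align*}
Here $|1-\rho_t(x)|\le\Delta(x,x)$. Also $\rho_t=\rho_{t+1}$ unless $t=0$ or $t$ ends a stage. So the inequality holds if $\mu$ gives mass $d_t(x,y)/\eta$ to $(t,x,y)$ and mass $|\nu_t(x)-\nu_{t-1}(x)|$ to $(t,x,x)$ for $t\ge1$, and an additional mass $2\nu_t(x)$ to $(t,x,x)$ at each of the at most $K+1$ exceptional times.

It remains to bound the total mass. Lemmas~\ref{lem:point} and~\ref{lem:total}, the latter with $A=\Omega$, give
\[
\sum_t\sum_{x,y}d_t(x,y)=\sum_t\ip{w_t,\Gamma_tf_t}\le4D.
\]
Next, let $t$ lie in a stage with first element $t_0$. Apply Lemma~\ref{lem:total} to the steps $t_0,\dots,t$, starting from $\nu_{t_0-1}$, with the final set $\{\nu_t>\nu_{t-1}\}$. The kernel is constant on these steps, so each of the $t-t_0+1$ quantities $\ip{\nu_{i-1},(P_i-I)h_i}$ in that lemma equals $\frac12\|\nu_t-\nu_{t-1}\|_1$. Their sum is at most $4\sqrt D$. Therefore
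\[
\sum_t\|\nu_t-\nu_{t-1}\|_1\le8K\sqrt D\,(1+\log T),
\]
and the mass of $\mu$ is at most $M$.
\end{proof}

\section{Failure of Annealing for Finding Large Cliques}

By Corollary~\ref{cor:round} it suffices to study schedules with at most $K=CD^3\log^2(2T)$ values, and we return to general schedules at the end of each proof. Let $M\ge1$ be as in Proposition~\ref{prop:compare}, and put $\theta=1/(8Ms)$. If $s=n^\delta$, $1\le\beta\le\log n$, $\log T\le\log^2n$ and $\eta$ is fixed, then
\begin{equation}\label{eq:theta}
D\ge n^\delta\qquad\text{and}\qquad\theta\ge n^{-5\delta}/\mathrm{polylog}(n).
\end{equation}
For a graph $B$ and a vertex set $W$, let $B_W$ be $B$ with all edges inside $W$ added.

\subsection{Annealing is dominated by a short exploration}

Fix positive integers $\ell$ and $m$, and let $\lambda=e^{\beta\ell}$. For a vertex set $Z$ and sets $A_1,\dots,A_m\subseteq\Omega$, let $p(B,Z;A_1,\dots,A_m)$ be the probability of the following event for the annealer run on $B_Z$:
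\begin{quote}
there are times $0\le t_1\le\dots\le t_m\le T$ with $X_{t_j}\in A_j$ for all $j$, and $|S(X_t)\cap Z|<\ell$ for all $t<t_m$.
\end{quote}

\begin{proposition}\label{prop:explore}
Fix an annealer whose schedule has at most $K$ values. For every graph $B$ there is a measure $\mathfrak m_B$ on tuples $(x_1,\dots,x_m,W)$, with $x_j\in\Omega$ and $W\subseteq[n]$, such that
\begin{equation}\label{eq:mass}
\int\theta^{|W|}\,d\mathfrak m_B\le(4T+4)^m
\end{equation}
and, for all $Z$ and $A_1,\dots,A_m$,
\begin{equation}\label{eq:dom}
p(B,Z;A_1,\dots,A_m)^{1/(1-\eta)}\le\int\lambda^{|W|}\,\one\{x_j\in A_j\ \forall j\}\,\one\{S(x_m)\cap Z\subseteq W\subseteq Z\}\,d\mathfrak m_B .
\end{equation}
\end{proposition}

\begin{proof}
We define a weighted exploration whose positions are triples $(W,t,x)$. At such a position, consider the annealer on $B_W$ started from $x$ at time $t$. Let $\nu_u$ be its law at time $u\ge t$, and let $\mu$ be the measure given by Proposition~\ref{prop:compare}. Two kinds of moves are available.
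\begin{itemize}
\item A \emph{probe} chooses $(u,y,y')$ and a nonempty set $I\subseteq(S(y)\cup S(y'))\setminus W$. It has weight $\mu(u,y,y')$ and leads to $(W\cup I,u,y)$.
\item A \emph{guess} chooses $(u,y)$ and a possibly empty set $I\subseteq S(y)\setminus W$. It has weight $\nu_u(y)$, leads to $(W\cup I,u,y)$, and records $y$.
\end{itemize}
A run starts at $(\emptyset,0,x)$ with weight $\nu_0(x)$ and ends with its $m$-th guess. Its weight is the product of this initial weight and the weights of its moves. Every probe enlarges $W$, so there are finitely many runs. Let $\mathfrak m_B(x_1,\dots,x_m,W)$ be the total weight of the runs that record $x_1,\dots,x_m$ and end with the set $W$. This depends on neither $Z$ nor the sets $A_j$.

To prove~\eqref{eq:mass}, multiply the weight of each move by $\theta^{|I|}$. The probes from any position then have total weight at most $M((1+\theta)^{s+1}-1)\le\frac12$. The guesses have total weight at most $(T+1)(1+\theta)^s\le2(T+1)$. Summing over the number of probes before each guess gives~\eqref{eq:mass}.

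For~\eqref{eq:dom}, let $h_t^j(x)$ be the probability, for the annealer on $B_Z$ started from $x$ at time $t$, that there are times $t\le t_j\le\dots\le t_m\le T$ with $X_{t_i}\in A_i$ for $j\le i\le m$, and $|S(X_u)\cap Z|<\ell$ for $t\le u<t_m$. Put $h^{m+1}\equiv1$ and $g^j=(h^j)^{1/(1-\eta)}$. On $A_j$ we have $h^j=h^{j+1}$. Outside $A_j$, the function $h_t^j$ vanishes if $t=T$ or if the state holds at least $\ell$ vertices of $Z$. Otherwise it equals its expected value after one step.

Fix a position $(W,t,x)$ with $W\subseteq Z$. Define a truncated energy
\[
H'(y)=\begin{cases}H_{B_Z}(y)&\text{if }|S(y)\cap Z|\le\ell,\\ H_{B_W}(y)&\text{otherwise.}\end{cases}
\]
A move brings in at most one vertex. So the kernels $P_u'$ of $H'$ agree with those of $H_{B_Z}$ at every state that holds fewer than $\ell$ vertices of $Z$. It follows that $h_{u-1}^j\le P_u'h_u^j$ outside $A_j$.

Let $I(y,y')=\big((S(y)\cup S(y'))\cap Z\big)\setminus W$. If $y$ holds at most $\ell$ vertices of $Z$, then $B_Z$ and $B_W$ differ in at most $\ell\,|I(y,y)|$ pairs inside $S(y)$. Hence $|H'(y)-H_{B_W}(y)|\le\ell\,|I(y,y)|$ for every $y$. Thus $H'$ has distortion $\Delta(y,y')=\lambda^{|I(y,y')|}-1$ relative to the annealer on $B_W$, and this vanishes when $I(y,y')$ is empty. Proposition~\ref{prop:compare} gives
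\[
g_t^j(x)\le\sum_u\sum_{y\in A_j}\nu_u(y)\,\lambda^{|I(y,y)|}g_u^{j+1}(y)+\int_{I(y,y')\ne\emptyset}\lambda^{|I(y,y')|}g_u^j(y)\,d\mu(u,y,y').
\]
The first term is a sum over guesses with $I=I(y,y)$, and the second is a sum over probes with $I=I(y,y')$. In both cases the new set $W\cup I$ lies in $Z$ and contains $S(y)\cap Z$, so the inequality can be applied again at the new position. By Jensen's inequality the left side of~\eqref{eq:dom} is at most $\ip{\nu_0,g_0^1}$. Starting from this expression and iterating until every term has made $m$ guesses gives~\eqref{eq:dom}.
\end{proof}

\subsection{Planted cliques: Proof of Theorem~\ref{thm:planted}}

Let
\[
\delta=\frac{1-\alpha}{10},\qquad c=\frac{\delta^2}6,\qquad s=n^\delta,\qquad\ell=\Big\lfloor\frac{\delta\log n}\beta\Big\rfloor,\qquad\eta=\frac12,\qquad m=1.
\]
Then $\ell\ge\max\{1,\delta\log n/(2\beta)\}$, $\lambda\le n^\delta$ and $T\le n^{\delta\ell}$. Let $B$ be the graph before planting, let $Z=\cC$, and let $A_1=\{x:|S(x)\cap\cC|\ge\ell\}$. Under the rounded schedule, the probability of visiting $A_1$ is $\bar p=p(B,\cC;A_1)$.

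Every tuple that contributes to~\eqref{eq:dom} has $W\subseteq\cC$ and $|W|\ge\ell$. The measure $\mathfrak m_B$ does not depend on $\cC$, and $\PP(W\subseteq\cC)\le(k/n)^{|W|}$. By~\eqref{eq:theta}, $\lambda k/(n\theta)\le n^{-3\delta}$ for large $n$. So~\eqref{eq:mass} gives
\[
\EE\,\bar p^{\,2}\le\int_{|W|\ge\ell}\Big(\frac{\lambda k}n\Big)^{|W|}d\mathfrak m_B\le n^{-3\delta\ell}(4T+4)\le8n^{-2\delta\ell}.
\]
By Corollary~\ref{cor:round} and Jensen's inequality, the original annealer visits $A_1$ with probability at most $e^9(2n^{-\delta\ell/2}+e^{-D/2})\le n^{-\delta\ell/3}\le n^{-c\log n/\beta}$. Since $\ell\le\log n/\beta$, the theorem follows.\qed

\subsection{Random graphs: Proof of Theorem~\ref{thm:karp}}

Let $L=\log_2n$, $\kappa=\lceil(1+\eps)L\rceil$, $\delta=\eta=\eps^2/20$, $c=\delta^2/2$ and $s=n^\delta$. Put
\[
\ell=\Big\lfloor\frac{\delta\log n}\beta\Big\rfloor,\qquad m=\Big\lfloor\frac{(1-\eps/2)L}\ell\Big\rfloor,\qquad r=m\ell,\qquad z=\kappa-r.
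\]
Then $1\le\ell\le\delta L$, $\lambda\le n^\delta$, $T\le n^{\delta\ell}$, and $(1-\eps/2-\delta)L\le r\le(1-\eps/2)L$. We work with the rounded schedule.

\paragraph{Planting.}
By a union bound over cliques, the probability of holding a $\kappa$-clique by time $T$ is at most $N\pi$. Here
\begin{equation}\label{eq:N}
N=\binom n\kappa2^{-\binom\kappa2}\le2^{(1-\eps^2)L^2/2+O(L)},
\end{equation}
and $\pi$ is the probability that the annealer holds all of $\cC$ by time $T$, when a clique is planted in $G(n,\frac12)$ on a uniformly random $\kappa$-set $\cC$.

\paragraph{Rounds.}
Suppose that the annealer holds all of $\cC$ at some time. Put $t_0=0$. For $j=1,\dots,m$, let $t_j$ be the first time $t\ge t_{j-1}$ at which the state holds at least $\ell$ vertices of $\cC\setminus(I_1\cup\dots\cup I_{j-1})$, and let $I_j$ be a set of $\ell$ such vertices. Since $m\ell\le\kappa$, all these times are at most $T$. Let $F=I_1\cup\dots\cup I_m$ and $Z=\cC\setminus F$. Every $t<t_m$ lies in some interval $[t_{j-1},t_j)$, so $|S(X_t)\cap Z|<\ell$ for all such $t$.

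There are at most $\kappa^r$ possible tuples $I=(I_1,\dots,I_m)$ in $\cC$. Hence $\pi\le\kappa^r\,\EE\,p_I$, where the expectation is over the following experiment.
\begin{itemize}
\item $I$ is a uniformly random tuple of disjoint $\ell$-subsets of $[n]$, with union $F$.
\item $Z$ is a uniformly random $z$-subset of $[n]\setminus F$.
\item $B$ is $G(n,\frac12)$ with all edges inside $F$ and all edges between $F$ and $Z$ added.
\item $p_I=p(B,Z;A_1,\dots,A_m)$, where $A_j=\{x:I_j\subseteq S(x)\}$.
\end{itemize}
Indeed, $B_Z$ is then $G(n,\frac12)$ with a clique planted on $F\cup Z$.

\paragraph{Change of measure.}
Let $N_B(F)$ be the set of common neighbors of $F$ in $B$. Given $I$ and $Z$, the density of $B$ with respect to $G(n,\frac12)$ is at most
\begin{equation}\label{eq:density}
2^{r^2/2+rz}\,\one\{Z\subseteq N_B(F)\}.
\end{equation}
Call $B$ \emph{good} if every $r$-set has at most $2n2^{-r}$ common neighbors. We have $n2^{-r}\ge n^{\eps/2}$. By~\eqref{eq:density}, the Chernoff bound and a union bound, $B$ fails to be good with probability at most $2^{\kappa^2}n^re^{-n^{\eps/2}/3}\le e^{-n^{\eps/3}}$.

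Now fix a good graph $B$ and a tuple $(x_1,\dots,x_m,W)$, and draw $I$ and $Z$ as above, independently of $B$. Revealing the $r$ vertices of $I$ one at a time,
\[
\PP\big(I_j\subseteq S(x_j)\ \forall j\big)\le(2s/n)^r .
\]
Given $I$, and writing $w=|W|\le z$,
\[
\PP\big(W\subseteq Z\subseteq N_B(F)\big)\le\frac{(2n2^{-r})^{z-w}/(z-w)!}{(n/2)^z/z!}\le4^z2^{-rz}\Big(\frac{z2^r}n\Big)^w .
\]
The factor $2^{-rz}$ cancels the factor $2^{rz}$ in~\eqref{eq:density}. Since $\mathfrak m_B$ depends on neither $I$ nor $Z$, inequality~\eqref{eq:dom} gives
\[
\EE\big[\one\{B\text{ good}\}\,p_I^{1/(1-\eta)}\big]\le2^{r^2/2}\,4^z\Big(\frac{2s}n\Big)^r\max_B\int\Big(\frac{\lambda z2^r}n\Big)^{|W|}d\mathfrak m_B .
\]
We have $\lambda z2^r/n\le\kappa n^{\delta-\eps/2}\le\theta$, by~\eqref{eq:theta} and because $6\delta<\eps/2$. By~\eqref{eq:mass} the integral is at most
\[
(4T+4)^m\le(8n^{\delta\ell})^{L/\ell}\le2^{\delta L^2+3L}.
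\]
Also $s^r\le2^{\delta L^2}$ and $r^2/2-rL=-L^2/2+(L-r)^2/2$. Therefore
\begin{equation}\label{eq:moment}
\EE\big[\one\{B\text{ good}\}\,p_I^{1/(1-\eta)}\big]\le2^{-(1/2-a)L^2+O(L)},\qquad a=\tfrac12(\eps/2+\delta)^2+2\delta .
\end{equation}

\paragraph{Conclusion.}
By~\eqref{eq:N}, \eqref{eq:moment} and Jensen's inequality,
\[
N\pi\le N\kappa^r\Big(e^{-n^{\eps/3}}+2^{-(1-\eta)(1/2-a)L^2+O(L)}\Big)\le2^{(-\eps^2/2+a+\eta/2+o(1))L^2}.
\]
Our choice of $\delta$ and $\eta$ gives $a+\eta/2<0.28\,\eps^2$, so $N\pi\le2^{-\eps^2L^2/5}$ for large $n$. Finally, apply Corollary~\ref{cor:round} for each graph $G$, with $A$ the set of states that hold a $\kappa$-clique, and average over $G$. The original annealer succeeds with probability at most
\[
e^9\big(2^{-\eps^2L^2/10}+e^{-D/2}\big)\le n^{-c\log n}.\tag*{\qed}
\]

\section{Sharpness of the Lower Bounds}

\begin{proof}[Proof of the first item in Theorem~\ref{thm:sharp}]
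Let the states be the vertex sets of size at most $\log_2n$, and start from the empty set. A move proposes to add or remove a uniformly random vertex, and stays put if the result is too large. Use the energy $H_G(S)=\#\{\text{non-adjacent pairs in }S\}-|S|/2$ at the fixed inverse temperature $6\log\log n$.

By the Chernoff bound and a union bound, the following holds with high probability. For every set $S$ of size $u\le(1-\eps)\log_2n$ and every $j\le u$, the number of vertices outside $S$ with exactly $j$ non-neighbors in $S$ is within a factor $2$ of $n\binom uj2^{-u}$.

Suppose the state is a clique of such a size $u$. Each step extends it to a larger clique with probability at least $2^{-u}/4$. The probability of any other move, divided by the probability of an extension, is at most
\[
\sum_{j\ge1}4u^j(\log n)^{3-6j}+2un^{-\eps}=O(\log^{-2}n).
\]
So with high probability every move is an extension until the size exceeds $(1-\eps)\log_2n$. These moves take $O(n^{1-\eps})$ steps in expectation, and Markov's inequality completes the proof.
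\end{proof}

\begin{proof}[Proof of the second item in Theorem~\ref{thm:sharp}]
With high probability the planted vertices are exactly those of degree at least $n/2+k/4$, by the Chernoff bound. We build an annealer that counts degrees reversibly.

Its \emph{main states} are tuples $(Y,v,\sigma,j,a)$, where $Y\subseteq[n]$ has size at most $\lceil\log^2n\rceil$, $v\in[n]$, $\sigma\in\{\uparrow,\downarrow\}$ and $0\le j,a\le n$. Such a state holds $Y\cup\{v\}$ and has energy $0$. The states are connected as follows.
\begin{itemize}
\item For $b\in\{0,1\}$, the states $(Y,v,\sigma,j-1,a)$ and $(Y,v,\sigma,j,a+b)$ are joined through a \emph{link state} that holds $Y\cup\{v,j\}$. Its energy is $0$ if $b$ is the indicator that $v$ and $j$ are adjacent in $G$, and $1$ otherwise.
\item For $v\notin Y$, the state $(Y,v,\uparrow,n,a)$ is joined to $(Y',v,\downarrow,n,a)$. Here $Y'=Y\cup\{v\}$ if $a\ge n/2+k/4$ and $|Y|<\lceil\log^2n\rceil$, and $Y'=Y$ otherwise.
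\item The state $(Y,v,\downarrow,0,0)$ is joined to $(Y,v+1,\uparrow,0,0)$.
\end{itemize}
Every state has at most four neighbors, and we propose each with probability $1/4$. This is an annealer of size $O(\log^3n)$. We start it at $(\emptyset,1,\uparrow,0,0)$.

Every state has at most two neighbors of energy $0$. The component of the starting state among the states of energy $0$ is therefore a path. For each $v$ in turn, this path counts the degree of $v$, updates $Y$, and counts back down to zero. It has $O(n^2)$ states, and its last state holds at least $\log^2n$ planted vertices. A lazy simple random walk traverses it within $n^4\log n$ steps with high probability. At inverse temperature $5\log n$, the annealer leaves the path during these steps with probability at most $(\log n)/n$.
\end{proof}

\section{Conclusion}

As long as a single edge changes the log-weight of a state by $o(\log n)$, annealing on small subgraphs cannot beat the greedy algorithm in $G(n,\frac12)$ or find a planted clique of size $n^{1-\eps}$ in polynomial time. This holds for every energy function and cooling schedule in our class.

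Several questions remain. Our exponent $c$ is small, and it would be interesting to determine how large the states must be for annealing to find a planted clique of size $n^\alpha$. For unbounded $\beta=o(\log n)$, we do not know whether the time bound $n^{c\log n/\beta}$ has the right order. Finally, in a random graph of constant average degree the states have linear size, so our bound on the number of probes gives no information. A lower bound for all energy functions in that setting would need a further idea.

\end{document}
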